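# The Exact Average Throughput of the Many-Cell Uplink with Variable Backhaul Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many mobile users reach a central decoder through $N$ base stations over a fast Rayleigh fading channel. Each backhaul link has a random capacity, fixed over the block and unknown to the users and base stations. The links may be independent, or coupled through a stochastically ordered common state. We determine the largest average throughput per cell as $N\to\infty$ with a fixed number of users per cell, for every power, load and set of link capacities. The upper bound holds for all codes and all base station operations, including those that use the codebooks and the local channel gains. The block length tends to infinity before the network size. The bound is met by Gaussian broadcast coding and oblivious layered Wyner–Ziv compression with nested bins.

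## I. Introduction

In the uplink of a cloud radio access network, mobile users (MUs) transmit to base stations (BSs), which describe their observations to a remote central processor (RCP) over finite-capacity links. For links of known capacity, compress-and-forward with BSs that are oblivious to the codebooks was studied in [2], [3], and its successive decoding orders in [4]. Gaussian inputs are not optimal in general [2]. Without the obliviousness constraint, compress-and-forward comes within a constant per cell of the cut-set bound [5].

Links whose state is unknown upstream were considered in [6] for one MU. That work combines broadcast coding (BC) [7] with layered compression. Karasik, Simeone and Shamai [1] extended the approach to two cells, two capacity levels and fading. Their upper bound reveals the state to all nodes and applies only to Gaussian codebooks and test channels. They ask about larger networks and about joint decompression and decoding. Further schemes for uncertain backhaul appear in [8], [9]. To our knowledge, no matching upper bound has been available for a Gaussian multi-cell network with uncertain backhaul.

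In this paper, we show that the layered architecture is exactly optimal, among all strategies, in the many-cell limit with fast fading. The compression must use Wyner–Ziv binning, and decompression must alternate with message decoding. Structured codes, decoding or computing at the BSs, multiple descriptions, and messages tied to particular links give no further gain per cell.

The main tool is a variational formula for the entropy of the BS outputs. It has the form of the replica formulas proved for i.i.d. signals and scalar output channels [10]–[12]. We borrow the idea of adding measurements a few at a time from [10], and the Hamilton–Jacobi viewpoint from [12], [13]. Those results do not apply here, because the signal is an arbitrary codebook and each BS is an arbitrary function of an arbitrarily long block.

Section II gives the model, Section III the matching bounds, and Section IV two examples. Section V concludes. Proofs are in the appendices.

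*Notation:* Information is measured in nats. Differential entropy is shifted so that $\mathcal{CN}(0,v)$ has entropy $\ln v$. Vector inequalities are componentwise, and $\vee,\wedge$ denote maximum and minimum.

## II. System Model and Preliminaries

There are $N$ BSs and $K$ MUs, with $K/N\to\beta\in(0,\infty)$. At time $i=1,\dots,n$, BS $j$ receives
$$Y_{j,i}=g_{j,i}X_i+Z_{j,i}. \tag{1}$$
The vector $X_i\in\mathbb C^K$ collects the MUs' symbols, and each codeword has average power at most $P>0$. The entries of the rows $g_{j,i}$ are i.i.d. $\mathcal{CN}(0,1/K)$ over users, BSs and time. The noise is i.i.d. $\mathcal{CN}(0,1)$. BS $j$ knows its own gains $g_j$, and the RCP knows all gains $G$.

A link of *class* $d$ has capacity $c_d$, where $0\le c_1<\dots<c_D$. A network state $l\in\{1,\dots,L\}$ is drawn with probability $\pi_l>0$. Given $l$, the classes of the $N$ links are i.i.d. with law $(p_{l,d})_d$, and they stay fixed over the block. We assume that
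$$\sum_{d\ge r}p_{l,d}\ \text{ is nondecreasing in } l \text{ for every } r, \tag{2}$$
and we put $w_l=\sum_{m\ge l}\pi_m$.

The backhaul model of [1] is $L=1$, $D=2$. For $D=2$, any finite mixture of i.i.d. links satisfies (2) after relabeling. The choice $c_1=0$ gives link failures, as in [6].

BS $j$ maps $(Y_j,g_j)$ to indices $J_{j,1},\dots,J_{j,D}$. The index $J_{j,d}$ takes at most $\exp(nc_d)$ values and determines $J_{j,d-1}$. The map may depend on the codebooks. Only the RCP learns the class vector $\mathbf d=(d_j)$, and it receives $J_{j,d_j}$ for every $j$.

Each MU has any finite number of independent uniform sub-messages. For each $\mathbf d$, a prescribed subset of them must be decoded with error probability vanishing as $n\to\infty$. These subsets are arbitrary. As in [1], the average throughput is the expected sum of the decoded rates. Let $T_N$ be its supremum, divided by $N$.

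## III. Average Throughput in the Many-Cell Limit

### A. Achievable Throughput

Given $\rho\ge0$, $\mathbf a\in[0,1]^D$ and a state $l$, let $(e,s)$ be the nonnegative solution of
$$e=\frac{\beta\rho}{\beta+s\rho},\qquad s=\sum_d p_{l,d}\frac{a_d}{1+a_de}. \tag{3}$$
For $\rho>0$ this reads $e/\rho+se/\beta=1$, and the left side increases with $e$. The solution is therefore unique. It is nondecreasing in $\rho$ and nonincreasing in $\mathbf a$ and $l$.

Here $\rho$ is the power of the undecoded layers, and $1/a_d$ is the thermal plus quantization noise of a class-$d$ description. The quantity $e$ is the RCP's minimum mean-square error (MMSE) per transmitted symbol.

A *schedule* $\mathfrak s$ is a continuous, piecewise linear path $(\rho(t),\mathbf a(t))$, $0\le t\le L$, such that

- $\rho\ge0$ is nonincreasing;
- $\mathbf a$ is nondecreasing and $\mathbf a(0)=0$;
- $a_1\le\dots\le a_D<1$ throughout.

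In *phase* $l$, that is, for $l-1<t\le l$, let $(e,s)$ solve (3) with state $l$. Define $P(\mathfrak s)=\rho(0)$ and
$$T(\mathfrak s)=\sum_{l=1}^L w_l\int_{\text{phase }l}\frac{\beta s}{\beta+s\rho}\,|d\rho|,\qquad
C_d(\mathfrak s)=\int\frac{(1+e)\,da_d}{(1-a_d)(1+a_de)}. \tag{4}$$
Finally, with expectations taken over finite mixtures of schedules, let
$$T^*=\sup\big\{\mathbb E\,T(\mathfrak s):\ \mathbb E\,P(\mathfrak s)\le P,\ \ \mathbb E\,C_d(\mathfrak s)\le c_d\text{ for all }d\big\}. \tag{5}$$

**Proposition 1 (BC and layered Wyner–Ziv compression).** $\liminf_N T_N\ge T^*$. The BSs need neither the codebooks nor the channel gains.

The proof is in Appendix A. Lowering $\rho$ corresponds to decoding a message layer, and raising $a_d$ to decompressing a further layer from the class-$d$ links. In state $l$, the RCP follows the schedule to the end of phase $l$. A better link delivers more bin bits for each quantization layer, so the RCP can decompress that layer earlier.

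### B. Upper Bound

**Proposition 2 (Main result).** $\limsup_N T_N\le T^*$, even if the MUs cooperate. Hence
$$\lim_{N\to\infty}T_N=T^*.$$
Moreover, (5) is unchanged if $\rho$ is lowered only once in each phase, with $\mathbf a$ held fixed. Thus one message layer per state suffices in each time-sharing slot.

The proof has three parts. Appendix B describes an arbitrary code by its MMSE profile over time. Appendix C shows that the contribution of a BS depends on the rest of the network only through this profile, and derives the entropy formula. Appendix D extracts an effective power and effective quantization noises for each state, and joins them by a schedule that performs at least as well as the code.

## IV. Examples

With $(e,s)$ as in (3), put
$$\Phi_l(\rho,\mathbf a)=\beta\ln(1+s\rho/\beta)+\sum_dp_{l,d}\ln(1+a_de)-se .$$
The right side is stationary in $(e,s)$. Hence $\partial_\rho\Phi_l=\beta s/(\beta+s\rho)$ and $\partial_{a_d}\Phi_l=p_{l,d}\,e/(1+a_de)$.

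### A. Link Failures

Let each link have capacity $c$ with probability $\alpha_l>0$ in state $l$, and zero otherwise. Then $a_1=0$, and $\Phi_l=\phi_l(\rho a_2)$ depends only on the product $\rho a_2$. Any increase of $a_2$ after the message step can be postponed to the next phase, where it costs no more.

It thus suffices to choose $\rho_0\ge\dots\ge\rho_L\ge 0$ and $0=x_0\le\dots\le x_L<1$, and (4) becomes
$$T=\sum_l w_l\big[\phi_l(\rho_{l-1}x_l)-\phi_l(\rho_lx_l)\big],$$
$$C=\sum_l\frac{\phi_l(\rho_{l-1}x_l)-\phi_l(\rho_{l-1}x_{l-1})}{\alpha_l}-\ln(1-x_L).$$
Time sharing among these points, subject to $\mathbb E\rho_0\le P$ and $\mathbb EC\le c$, gives the exact throughput.

### B. A Common Random Capacity

Let $D=L$, and let every link have capacity $c_l>0$ in state $l$. Then $\Phi_l=\phi(\rho a_l)$ for one increasing function $\phi$. Choose $z_l$ with $\phi(z_l)$ slightly below $c_l-c_{l-1}$, where $c_0=0$. Put $x_l=\varepsilon^{L+1-l}$, $\rho_{l-1}=z_l/x_l$ and $\rho_L=0$. In phase $l$, raise $a_l,\dots,a_L$ to $x_l$ and then lower $\rho$ to $\rho_l$.

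As $\varepsilon\to0$, both the rate and the backhaul cost of phase $l$ tend to $\phi(z_l)$. Thus $T^*\to\sum_l\pi_lc_l$ as $P\to\infty$. A single layer yields at most $\max_l w_lc_l$, which can be smaller by a factor arbitrarily close to $L$.

## V. Concluding Remarks

BC with oblivious layered compression attains the exact per-cell throughput of the large uplink with unknown backhaul states. The result is asymptotic in $N$ and does not determine the two-cell throughput. The upper bound uses fast fading and local channel knowledge at the BSs, so it does not cover the quasi-static first hop of [1]. That case, and backhaul states that violate (2), remain open.

## Appendix A: Proof of Proposition 1

It suffices to approach (4) for one schedule. Mixtures follow by time sharing, and a short idle period absorbs any small excess in the constraints.

Take a fine partition of $[0,L]$ that contains the integers. Let $(\rho^u,\mathbf a^u)$, $u=0,\dots,m$, be the schedule at its points. In the phase containing step $u$, let $e^u$ be the value of $e$ at $(\rho^{u-1},\mathbf a^{u-1})$, and let $s^u$ be the value of $s$ at $(\rho^{u-1},\mathbf a^u)$. The sequence $e^u$ is nonincreasing.

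Each MU superimposes Gaussian codewords of powers $\rho^{u-1}-\rho^u$ and a dummy codeword of power $\rho^m$. Each BS uses a successive refinement quantizer with test channels $Y+\mathcal{CN}(0,1/x-1)$, where $x$ runs over the positive values $a^u_d$.

In step $u$, the RCP first recovers the descriptions at levels $\mathbf a^u$. Its side information is $G$, the earlier message layers and the descriptions at levels $\mathbf a^{u-1}$. It then decodes layer $u$ of each MU, treating the other undecoded signals as noise.

Given $G$, all variables are jointly Gaussian. Suppose the empirical law of the classes tends to $p_l$. Then the diagonal entries of $(\rho^{-1}I+\sum_ja_{d_j}g_j^*g_j)^{-1}$, and its quadratic form at an independent row, converge in probability to the solution $e$ of (3) [16]. The standard Wyner–Ziv and channel coding theorems [14], [17] therefore give the following, up to vanishing terms.

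- The quantization layer between consecutive levels $x<x'$ is recovered in step $u$ if its bin rate exceeds
$$\ln\frac{(1+x'e^u)(1-x)}{(1+xe^u)(1-x')}. \tag{6}$$
- Message layer $u$ supports the rate $\beta\ln\frac{\beta+s^u\rho^{u-1}}{\beta+s^u\rho^u}$ per cell.

A higher class needs a given quantization layer no later than a lower class does, and (6) increases with $e^u$. The required bin rate of each layer is therefore nondecreasing in $d$. We use nested random bins, as in [15], and let $J_{j,d}$ contain the prefix of each bin index that class $d$ requires.

By (2) and the law of large numbers, all steps of phases $1,\dots,l$ succeed in state $l$ for a set of class vectors whose probability tends to one. Summing the rates and refining the partition gives (4). ∎

## Appendix B: Profiles of a Code

### 1. Reduction to bounded inputs

For each $N$, fix a code with per-cell throughput within $1/N$ of $T_N$, block length $n\ge N$, and error probability at most $1/N$ for every $\mathbf d$. We only use that $X$ is a function of the messages with total power at most $KP$.

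Limits in $N$ are taken along a free ultrafilter on which $T_N$ tends to its upper limit. A bar denotes a normalized limit, as in $\bar H=\lim H/(nN)$.

Let $\xi_1,\dots,\xi_N$ be i.i.d. uniform on $[0,1]$, and let $d^l_j$ be the $\xi_j$-quantile of $p_l$. By (2), $\mathbf d^1\le\dots\le\mathbf d^L$. Let $U_l$ comprise all messages decoded for any of $\mathbf d^1,\dots,\mathbf d^l$, with $U_0$ empty.

Fix $M\ge1$, and call time $i$ exceptional if $\|X_i\|^2>KM$. Let $V_{\rm e}$ consist of $\xi$, the set of exceptional times, and all gains and received signals at those times. The Gaussian entropy bound and the monotonicity of $\ln(1+x)/x$ show that $V_{\rm e}$ carries at most $n\ln2+nNP\ln(1+M)/M$ nats about the messages.

At exceptional times, we now replace $X_i$ by zero, and the gains and noises by independent copies. Then (1) still holds, and $\|X_i\|^2\le KM$. The pair $(G,Z)$ is independent of the messages and $V_{\rm e}$. Each $J_{j,d}$ is a function of $(Y_j,g_j,V_{\rm e})$. Constants below may depend on $M$.

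### 2. Profiles and tags

The probability space carries countably many auxiliary independent Gaussian arrays. For each $N$, every variable we use depends on finitely many of them, so fresh noise is always available.

A *profile* is a uniformly bounded sequence, indexed by $N$, of random vectors $f\in\mathbb R^n$. Put
$$\langle f\rangle=\lim\frac1n\sum_i\mathbb Ef_i,\qquad \|f\|=\langle|f|\rangle,$$
and identify profiles at distance zero. By the standard ultraproduct construction, the profiles form the algebra $L^\infty(\Omega)$ of a probability space with expectation $\langle\cdot\rangle$. Continuous functions act termwise. Pointwise statements about profiles refer to $\Omega$.

A *tag* is a sequence of discrete variables $Q$ with $\bar H(Q)=0$. Rounding a profile to multiples of $1/N$ gives a representative of entropy $O(n\ln N)$. Hence any finite set of profiles can be included in a tag.

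We use the minimax theorem in the following form. The infimum and supremum of a convex–concave function may be exchanged if one variable ranges over a weakly compact convex set, and the function has the corresponding semicontinuity in that variable. Order intervals of profiles are weakly compact in $L^2(\Omega)$.

### 3. Gaussian observations

For a profile $S\ge0$, let $V_S$ have entries $\sqrt{S_i/\beta}\,X_{k,i}+\tilde Z_{k,i}$, with fresh standard noise. For side information $W$, define
$$\mathcal I_W(S)=\bar I(X;V_S\mid W,Q),$$
where $Q$ is any tag containing $S$. Enlarging $Q$ does not change the value.

A profile $e$ is a *supergradient* of $\mathcal I=\mathcal I_W$ at $S$ if $\mathcal I(S')\le\mathcal I(S)+\langle(S'-S)e\rangle$ for all $S'\ge0$. For $S\ge\gamma>0$, put
$$\Delta_\gamma=\big[2\mathcal I(S)-\mathcal I(S+\gamma)-\mathcal I(S-\gamma)\big]/\gamma .$$
Call $S$ *regular* if $\inf S>0$ and $\Delta_\gamma\to0$ as $\gamma\to0$.

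**Lemma 1.** The functional $\mathcal I$ is nondecreasing, concave and Lipschitz in $\|\cdot\|$. For $\Gamma\ge0$, the increment $\mathcal I(S+\Gamma)-\mathcal I(S)$ is nonincreasing in $S$. Let $e$ be a supergradient at $S$.

(a) Suppose $\mathcal I(S+\Gamma)\le\mathcal I(S)+\langle\Gamma f\rangle+\zeta$ for $\Gamma=-\gamma$ and for $\Gamma=\gamma1_{\{f<e\}}$. Then $\|f-e\|\le3(\Delta_\gamma+\zeta/\gamma)$.

(b) Suppose $W'$ determines $W$, $\inf(S'-S)>0$, and $e'$ is a supergradient of $\mathcal I_{W'}$ at $S'$. Then $1/e'\ge1/e+(S'-S)/\beta$.

(c) Suppose $e=\beta\rho/(\beta+S\rho)$ for a profile $\rho\ge0$. Then
$$\mathcal I(S')-\mathcal I(S)\le\beta\Big\langle\ln\frac{\beta+S'\rho}{\beta+S\rho}\Big\rangle$$
for $S'\ge S$. The same holds for $0\le S'\le S$ if $\inf S>0$.

(d) For $W'=(W,Q,V_S)$ and any variable $O$,
$$\lim\frac{1}{nK}\mathbb E\big\|\mathbb E[X|W',O]-\mathbb E[X|W']\big\|^2\le\Delta_\gamma+\frac{\bar I(X;O|W')}{\gamma}.$$

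*Proof.* For fixed $N$ and a fixed value of $Q$, the mutual information is concave in $S$ [19]. Its normalized gradient is the conditional MMSE profile $m_Q$ [18]. This profile lies in $[0,M]$ and is nonincreasing in $S$. The opening claims follow. In particular, supergradients exist when $\inf S>0$, and $S+t$ is regular for all but countably many $t>0$.

(a) Let $E=\{f<e\}$. By the property of increments,
$$\mathcal I(S+\gamma1_E)-\mathcal I(S)\ge\mathcal I(S+\gamma)-\mathcal I(S+\gamma1_{E^c})\ge\gamma\langle e1_E\rangle-\gamma\Delta_\gamma .$$
Hence $\langle(e-f)_+\rangle\le\Delta_\gamma+\zeta/\gamma$. The case $\Gamma=-\gamma$ gives the same bound on $\langle f-e\rangle$. Now use $\|f-e\|=\langle f-e\rangle+2\langle(e-f)_+\rangle$.

(b) This is a form of the single-crossing property [20]. Let $Q$ contain $S,S',e,e'$. Observing $V_{S'}$ is equivalent to observing $V_S$ and an independently generated $V_{S'-S}$. Linear estimation from the latter, followed by Jensen's inequality over users, gives
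$$m'_Q\le \frac{m_Q}{1+(S'-S)m_Q/\beta}.$$
At regular points, (a) shows that $m_Q=e$ and $m'_Q=e'$.

In general, apply this at regular points $S+t$ and $S'-t$. By the property of increments, the supergradient at $S+t$ is at most $e$, and that at $S'-t$ is at least $e'$. Let $t\to0$.

(c) If $S'$ and $|S'-S|$ are bounded away from zero, integrate (b) along the segment between $S$ and $S'$. The general case follows by continuity.

(d) The normalized MMSE given $W'$ is at most $[\mathcal I(S)-\mathcal I(S-\gamma)]/\gamma$. Also, $\mathcal I(S+\gamma)-\mathcal I(S)$ is at most $\bar I(X;O|W')$ plus $\gamma$ times the normalized MMSE given $(W',O)$. Subtract, and use orthogonality. ∎

Choose a constant $t_0<1/M$ that is regular for $\mathcal I_{V_{\rm e}}$, and set
$$V_0=(V_{\rm e},V_{t_0}),\qquad \hat X_0=\mathbb E[X|V_0],\qquad e_{0,i}=\|X_i-\hat X_{0,i}\|^2/K .$$
Then $e_0\le4M$ and $\langle e_0\rangle\le P$. With $r_l=\bar H(U_l|U_{l-1},V_0)$, we have
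$$\limsup T_N\le\sum_lw_lr_l+P\,\frac{1+\ln(1+M)}{M}. \tag{7}$$

From now on, all side information includes $V_0$. Supergradients at points with $\inf S>0$ then lie in $\mathcal E=\{e:0\le e\le e_0\}$. Define the convex, nonincreasing, lower semicontinuous functional
$$\mathcal I^*(e)=\sup_{S\ge0}[\mathcal I(S)-\langle Se\rangle].$$
For all $S\ge 0$,
$$\mathcal I(S)=\inf_{e\in\mathcal E}[\mathcal I^*(e)+\langle Se\rangle]. \tag{8}$$

## Appendix C: Entropy of the Base Station Outputs

An interval $B\subset[0,1]$ of length $\eta$ stands for the BSs with $j/N\in B$. Terms $o(\eta)$ refer to $\eta\to0$ after the limit in $N$.

### 1. Two Gaussian approximations

**Lemma 2.** Let $A\in\mathbb C^m$ satisfy $\mathbb E\|A\|^2\le Cm$. Suppose the law of $Z'$ given $(A,W)$ has average divergence at most $\varepsilon m$ from the standard Gaussian, where $\varepsilon\le1$. Then, for fresh standard noise $\tilde Z$,
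$$|h(A+Z'|W)-h(A+\tilde Z|W)|\le C'm\sqrt\varepsilon,$$
where $C'$ depends only on $C$.

*Proof.* We follow [21]. Let $q$ be the density of $A+\tilde Z$ given $W$. By [21, Prop. 2], $\|\nabla\ln q(x)\|$ is at most a constant times $\|x\|+\mathbb E[\|A\|\,|W]$. Talagrand's inequality gives a coupling, conditional on $(A,W)$, with $\mathbb E\|Z'-\tilde Z\|^2\le\varepsilon m$.

Therefore $-\mathbb E\ln q(A+Z')$ is within $O(m\sqrt\varepsilon)$ of $h(A+\tilde Z|W)$. It exceeds $h(A+Z'|W)$ by a divergence, which is at most $\varepsilon m$ by data processing. ∎

**Lemma 3.** Let $A$ be a random $K\times n$ matrix with $r_i=\|A_i\|^2/K\le4M$. For $j\in B$, let $Y'_{j,i}=g_{j,i}A_i+Z'_{j,i}$, where $Z'$ is i.i.d. $\mathcal{CN}(0,\sigma^2)$ and independent of $G_B$. Assume $\bar I(G_B,Z';A,W)=0$.

There is a constant $C=C(M,\sigma)$ with the following property. If $\lim\mathbb E\|\mathbb E[A|W,O]\|^2/(nK)\le\delta$ whenever $\bar I(A;O|W)\le C\eta$, then
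$$\bar h(Y'|G_B,W)\ge\eta\langle\ln(\sigma^2+r)\rangle-C\eta\sqrt\delta .$$

*Proof.* Let $\hat r$ be $r$ rounded to multiples of $1/N$. Let $A'$ be a conditionally independent copy of $A$ given $(Y',G_B,W,\hat r)$, and put $r'_i=\|A'_i\|^2/K$. Writing $\varphi_v$ for the $\mathcal{CN}(0,v)$ density, set
$$\ell=\sum_{j\in B}\sum_i\ln\frac{\varphi_{\sigma^2}(Y'_{j,i}-g_{j,i}A'_i)}{\varphi_{\sigma^2+r'_i}(Y'_{j,i})}.$$
Replacing $A'$ by $A$ does not change $\mathbb E\ell$. By Talagrand's inequality, the second moments in $\mathbb E\ell$ are, up to $o(nN)$, those obtained when $(G_B,Z')$ is independent of $A$. Thus
$$\lim\mathbb E\ell/(nN)=\eta\langle\ln(1+r/\sigma^2)\rangle .$$

Now fix $(A,A')$ and draw $(G_B,Z')$ from its Gaussian law. Let $Y''=gA'_i+Z''$, with independent noise of variance $\sigma^2$. A time-$i$ factor of $\exp(\ell)$ has mean
$$\int p_{Y'|Y''}(y|y)\,dy=|1-b_i|^{-2},\qquad b_i=\frac{A_i'^*A_i}{K(\sigma^2+r'_i)}.$$
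Since $|r_i-r_i'|\le1/N$, the modulus $|b_i|$ stays bounded away from one. The Donsker–Varadhan inequality gives
$$\bar I(G_B,Z';A,A',W)\ge\eta\langle\ln(1+r/\sigma^2)\rangle-C\eta\langle|b|\rangle .$$
By the construction of $A'$, the left side is at most
$$\bar I(A;Y',G_B|W)=\bar h(Y'|G_B,W)-\eta\ln\sigma^2\le C\eta .$$

It remains to bound $\langle|b|\rangle$. Let $O$ consist of $A'$ and the quadrants of the numbers $b_i$. Then $\bar I(A;O|W)\le C\eta$. There are $O$-measurable phases $u_i$ with $|A_i'^*A_i|\le\sqrt2\,\mathrm{Re}(u_iA_i'^*A_i)$. Conditioning on $(W,O)$ and applying Cauchy–Schwarz gives $\langle|b|\rangle\le C\sqrt\delta$. ∎

Put $Y^\circ_{j,i}=Y_{j,i}-g_{j,i}\hat X_{0,i}$, and let $Q$ be any tag containing $e_0$. Apply Lemma 3 to $A=X-\hat X_0$. Its hypothesis follows from Lemma 1(d) and the regularity of $t_0$. Since $Y^\circ_{j,i}$ has variance $1+e_{0,i}$ given $(X,V_0)$, we obtain the conditional divergence bound
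$$\bar{\mathsf D}\Big(P_{Y^\circ_B|G_B,V_0,Q}\,\Big\|\,\prod_{j,i}\mathcal{CN}(0,1+e_{0,i})\Big)=o(\eta), \tag{9}$$
uniformly in $B$ and $Q$. Summing over a partition of $[0,1]$ and letting $\eta\to0$ gives
$$\sum_j\mathsf D\Big(P_{Y^\circ_j|g_j,V_0,Q}\,\Big\|\,\prod_i\mathcal{CN}(0,1+e_{0,i})\Big)=o(nN). \tag{10}$$

### 2. The functional of a set of base stations

Fix a class vector, which may depend on $\xi$, and write $J_j$ for the delivered index. For a profile $e\le e_0$ with $\inf e>-1$, put
$$b(e)=\frac1{1+e}-\frac1{1+e_0},\qquad \tilde Y_j=\sqrt{b(e)}\,Y^\circ_j+\tilde Z_j,$$
$$\psi_B(e)=\lim\frac1{nN}\sum_{j\in B}H(J_j\mid\tilde Y_j,g_j,V_0,Q).$$
Here the tag $Q$ contains $e$ and $e_0$. Adding a tag $Q'$ changes the $j$th term by at most $I(Y_j^\circ;Q'|g_j,V_0,Q)$. By (10), $\psi_B$ does not depend on the tag. It is nonnegative, nondecreasing in $e$, and additive in $B$.

**Lemma 4.** There is a map $e\mapsto a(e)$, with $0\le a(e)\le1$, that is nonincreasing in $e$ and nondecreasing in the class vector. With $y(e)=a(e)/(1+a(e)e)$, it satisfies
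$$\psi_B(e)-\psi_B(e')=\eta\int_0^1\big\langle(e-e')\,y(e'+t(e-e'))\big\rangle\,dt. \tag{11}$$
For all but countably many small $t>0$, $\psi_B$ has gradient $\eta y(e-t)$ at $e-t$. Moreover, $y(e-t)\to y(e)$ as $t\downarrow0$.

*Proof.* Define
$$\Theta(b)=\lim\frac1{\eta nN}\sum_{j\in B}I(Y_j^\circ;\sqrt b\,Y_j^\circ+\tilde Z_j\mid J_j,g_j,V_0,Q).$$
This is also independent of the tag. Its MMSE profile is bounded up to an error vanishing in mean, by the law of large numbers for $\sum_{j\in B}|Y^\circ_{j,i}|^2$. The proof of Lemma 1(a),(b) therefore applies to $\Theta$, with $\beta=1$.

Without the conditioning on $J_j$, the same limit equals $\langle\ln(1+b(1+e_0))\rangle$, by (10). The chain rule then gives
$$\psi_B(e)=\text{const}+\eta\,\Theta(b(e))+\eta\langle\ln(1+e)\rangle .$$

Let $\theta(e)$ be the monotone limit, as $t\downarrow0$, of supergradients of $\Theta$ at $b(e-t)$. Consider a continuity point of the monotone function $t\mapsto\langle\theta(e-t)\rangle$. Lemma 1(b) squeezes all supergradients at uniformly nearby points, so $\Theta$ is differentiable there. The gradient of $\psi_B$ is then $\eta y$, where
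$$y(e)=\frac1{1+e}-\frac{\theta(e)}{(1+e)^2}.$$
Monotonicity of $\psi_B$ gives $y\ge0$. Define $a$ by $y=a/(1+ae)$. Then
$$\frac a{1-a}=\frac1{\theta(e)}-b(e)-\frac1{1+e_0},$$
and Lemma 1(b) gives both monotonicity claims.

The smoothed functional
$$\psi^\gamma_B(e)=\frac1\gamma\int_0^\gamma\psi_B(e-t)\,dt$$
has gradient $(\eta/\gamma)\int_0^\gamma y(e-t)\,dt$. Integrate it along the segment and let $\gamma\to0$ to obtain (11). ∎

Since $y$ is nonincreasing, both $\psi_B$ and $\psi_B^\gamma$ are concave on any segment whose endpoints are ordered. We do not use concavity on other segments. On $\{e\ge-1/2\}$, the functional $\psi_B$ is $2\eta$-Lipschitz.

### 3. Adding a few base stations

Let $U$ be one of the $U_l$. Put $W_\alpha=(V_0,U,G_{[0,\alpha]},J_{[0,\alpha]})$ and
$$F_\alpha(S)=\bar H(J_{[0,\alpha]}\mid V_0,U,G_{[0,\alpha]})+\mathcal I_{W_\alpha}(S).$$
Let $B=(\alpha,\alpha+\eta]$ and $W=(W_\alpha,Q,V_S)$. The pair $(G_B,Z_B)$ depends on $(X,W)$ only through the tag, so $\bar I(G_B,Z_B;X,W)=0$. The chain rule gives
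$$F_{\alpha+\eta}(S)-F_\alpha(S)=\bar H(J_B\mid G_B,W)\in[0,c_D\eta]. \tag{12}$$

**Lemma 5.** Let $e\in\mathcal E$ be a supergradient of $F_\alpha$ at $S\ge\sqrt\eta$. Then
$$\eta^{-1}\big|F_{\alpha+\eta}(S)-F_\alpha(S)-\psi_B(e)\big|\to0$$
as $(\eta,\Delta_{\sqrt\eta})\to0$, uniformly in $\alpha$ and $S$.

*Proof.* Fix $\sigma^2<1/2$. "Small" means tending to zero in the stated limit, for this $\sigma$. Let $Q$ contain $S,e,e_0$, and put
$$\hat X=\mathbb E[X|W],\qquad A^1=\hat X-\hat X_0,\qquad A^2=X-\hat X .$$

*Hypothesis of Lemma 3.* For $(A^2,W)$, it holds with small $\delta$ by Lemma 1(d). For $(A^1,(V_0,Q))$, regenerate $(O,Q)$ from $(A^1,V_0)$ with fresh randomness, keeping their joint law. Call the result $\tilde O$. Then
$$\mathbb E[A^1|V_0,\tilde O]=\mathbb E[X-\hat X_0|V_0,\tilde O],\qquad I(X;\tilde O|V_0)\le I(A^1;\tilde O|V_0).$$
The hypothesis now follows from the regularity of $t_0$.

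*Norms.* Let $f_i=\|A_i^2\|^2/K$. We check the assumptions of Lemma 1(a), with $\gamma=\sqrt\eta$ and $\zeta=0$. The case $\Gamma=-\gamma$ is the tangent inequality.

For $\Gamma=\gamma1_{\{f<e\}}$, add $\Gamma$ to the tag. This changes the conditional law of the noise in $V_S$ by a divergence $O(n)$. By Lemma 2, we may still compute $F_\alpha(S+\Gamma)$ from $V_S$ and a fresh $V_\Gamma$. The latter adds at most $\langle\Gamma f\rangle$. Hence $\|f-e\|$ is small.

Next take $O$ to be the signs of $\mathrm{Re}(A^{1*}_iA^2_i)$. Lemma 1(d) shows that these products, divided by $K$, are small in mean absolute value. So $\|A_i^1\|^2/K$ is at small distance from $e_0-e$.

*Gaussian approximation.* Let $\omega_{j,i}=g_{j,i}A^1_i+Z'_{j,i}$, with fresh noise of variance $\sigma^2$, and put $\mathcal C=(G_B,V_0,Q)$. Up to small multiples of $\eta$, Lemma 3 gives
$$\bar h(\omega|\mathcal C)\ge\eta\langle\ln(\sigma^2+e_0-e)\rangle,\qquad
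\bar h(Y_B^\circ|\omega,W,\mathcal C)\ge\eta\langle\ln(1+e)\rangle .$$
Let $\mathcal G$ be the product Gaussian law under which $\omega$ has variance $\sigma^2+e_0-e$, and $Y^\circ-\omega$ is independent of $\omega$ with variance $1+e-\sigma^2$.

The norm estimates and Talagrand's inequality determine the actual second moments of $\omega$ and $Y_B^\circ-\omega$, up to small errors. The cross-entropy with respect to $\mathcal G$ therefore exceeds the sum of the two lower bounds by at most $(O(\sigma^2)+\text{small})\eta$. Consequently,
$$\bar{\mathsf D}(P_{\omega,Y_B^\circ|\mathcal C}\|\mathcal G)+\bar I(Y_B^\circ;W|\omega,\mathcal C)\le\varepsilon\eta,\qquad\varepsilon=O(\sigma^2)+\text{small}. \tag{13}$$

*Conclusion.* The index $J_B$ is a function of $(Y_B^\circ,\mathcal C)$. By (13), the entropy in (12) is within $\varepsilon\eta$ of
$$\bar H(J_B|\omega,\mathcal C)=\bar H(J_B|\mathcal C)-\bar h(\omega|\mathcal C)+\bar h(\omega|J_B,\mathcal C).$$
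Under $\mathcal G$, a rescaling of $\omega$ equals $\sqrt{b(e-\sigma^2)}\,Y_B^\circ$ plus independent standard noise. By (13), the actual noise has normalized conditional divergence at most $\varepsilon\eta$ from that law.

Apply Lemma 2 to both differential entropies. This replaces $\omega$ by the observation $\tilde Y_B$ for the profile $e-\sigma^2$, at a cost $O(\eta\sqrt\varepsilon)$ whose constant does not depend on $\sigma$. Finally, (9) and data processing give
$$\bar H(J_B|\tilde Y_B,\mathcal C)=\psi_B(e-\sigma^2)+o(\eta).$$
Let $\sigma\to0$. ∎

### 4. The entropy formula

Write $\psi=\psi_{[0,1]}$, and define $F_\alpha^*$ in the same way as $\mathcal I^*$.

**Lemma 6.** For every constant $\tau>0$,
$$F_1(\tau)=\inf_{e\in\mathcal E}\big[F_0^*(e)+\psi(e)+\tau\langle e\rangle\big]. \tag{14}$$
If $\tau$ is regular for $F_1$, the infimum is attained at the supergradient of $F_1$ at $\tau$.

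*Proof. Upper bound.* Fix $e\in\mathcal E$ with $F_0^*(e)<\infty$, and fix $\gamma>0$. Let "av" denote the average over $t\in[\gamma,2\gamma]$, and put
$$\nu(\alpha)=\sup_{S\ge0}\big[\operatorname{av}F_\alpha(S+t)-\langle Se\rangle\big].$$
Take $S$ within $\eta^2$ of the supremum for $\alpha+\eta$. By (12), it is within $O(\eta)$ of the supremum for $\alpha$.

Let $m_t$ be a supergradient of $F_\alpha$ at $S+t$. It is nonincreasing in $t$. Put $m=\operatorname{av}m_t$. Adding $\Gamma=\sqrt\eta\,1_{\{m>e\}}$ to $S$ increases $F_\alpha(S+t)$ by at least $\langle\Gamma m_{t+2\sqrt\eta}\rangle$. Near-optimality therefore gives $\langle(m-e)_+\rangle=O(\sqrt\eta)$.

The average of $\Delta_{\sqrt\eta}$ at $S+t$ is $O(\sqrt\eta)$, because the slope in $t$ is bounded and monotone. Lemma 5 thus applies to all but a vanishing fraction of the values of $t$. Using (12) for the others,
$$\nu(\alpha+\eta)-\nu(\alpha)\le\operatorname{av}\psi_B(m_t)+o(\eta)\le\psi_B(m)+o(\eta)\le\psi_B(e)+o(\eta).$$
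The middle step is Jensen's inequality for a monotone family. For a finite family it follows by induction from concavity on ordered segments, since the mean of the first members dominates the next. Riemann sums give the general case.

Sum over $\alpha$, and let $\eta\to0$ and then $\gamma\to0$. This yields
$$F_1(S)\le F_0^*(e)+\psi(e)+\langle Se\rangle\qquad\text{for all }S\ge0. \tag{15}$$

*Lower bound.* Fix $0<\gamma<1/2$ and $0<\varepsilon\le\tau/(16M)$. Put
$$\chi_\alpha(e)=\psi^\gamma_{(\alpha,1]}(e)+\tau\langle e\rangle-\varepsilon\langle e^2\rangle,\qquad
\nu'(\alpha)=\inf_{\mathcal E}\,[F_\alpha^*+\chi_\alpha].$$
Note that $\nabla\chi_\alpha\ge\tau/2$.

Ekeland's variational principle, applied on the complete space $(\mathcal E,\|\cdot\|)$, gives a point $e'$ within $\eta^2$ of the infimum that minimizes $F_\alpha^*+\chi_\alpha+\eta^2\|\cdot-e'\|$. By convexity of $F_\alpha^*$, it remains a minimizer when $\chi_\alpha$ is replaced by its linearization at $e'$.

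The minimax theorem then gives $S$, with $|S-\nabla\chi_\alpha(e')|\le\eta^2$, such that $e'$ minimizes $F^*_\alpha(e)+\langle Se\rangle$. By (8), $e'$ is a supergradient of $F_\alpha$ at $S$. For any $e\in\mathcal E$ with $e\le e'$ or $e\ge e'$, concavity on ordered segments gives
$$\chi_\alpha(e)\le\chi_\alpha(e')+\langle S(e-e')\rangle-\varepsilon\langle(e-e')^2\rangle+O(\eta^2). \tag{16}$$

Let $e^+$ be a supergradient of $F_{\alpha-\eta}$ at $S-2\sqrt\eta$, and let $e^-$ be one of $F_\alpha$ at $S+2\sqrt\eta$. Lemma 1(b) gives $e^-\le e'\le e^+$. By (12),
$$F_\alpha^*(e^\pm)\le F_\alpha(S)-\langle Se^\pm\rangle+O(\sqrt\eta).$$
Add (16) and use the near-optimality of $e'$. This gives $\varepsilon\langle(e^\pm-e')^2\rangle=O(\sqrt\eta)$.

All supergradients of $F_{\alpha-\eta}$ at $S+t$, $|t|\le\sqrt\eta$, lie between $e^-$ and $e^+$. Hence $\Delta_{\sqrt\eta}\le\langle e^+-e^-\rangle\to0$, and Lemma 5 applies with $B=(\alpha-\eta,\alpha]$.

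Let $e''$ be a supergradient of $F_{\alpha-\eta}$ at $S-\eta^2$. Then $e'\le e''\le e^+$, so
$$F^*_{\alpha-\eta}(e'')\le F_\alpha(S)-\psi_B(e'')-\langle Se''\rangle+o(\eta).$$
Since $\psi_B^\gamma\le\psi_B$, (16) also gives
$$\chi_{\alpha-\eta}(e'')\le\chi_\alpha(e')+\langle S(e''-e')\rangle+\psi_B(e'')+O(\eta^2).$$
Adding these yields $\nu'(\alpha-\eta)\le\nu'(\alpha)+o(\eta)$, uniformly in $\alpha$. Therefore $\nu'(0)\le\nu'(1)\le F_1(\tau)$. Let $\gamma,\varepsilon\to0$ to obtain (14).

*Attainment.* Suppose $e$ is within $\zeta$ of the infimum. Then (15) gives $F_1(\tau+\Gamma)\le F_1(\tau)+\langle\Gamma e\rangle+\zeta$. If $\tau$ is regular, Lemma 1(a) shows that $e$ tends to the supergradient as $\zeta\to0$. Lower semicontinuity finishes the proof. ∎

## Appendix D: Proof of Proposition 2

In this appendix, $T^*$ denotes the supremum over the restricted schedules of Proposition 2. Together with Proposition 1, an upper bound by this quantity proves both claims.

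The value $T^*$ is finite, concave and nondecreasing in $(P,c_1,\dots,c_D)$. Hence there are $\lambda,\kappa_d\ge0$ such that every restricted schedule satisfies
$$T(\mathfrak s)-\lambda P(\mathfrak s)-\sum_d\kappa_dC_d(\mathfrak s)\le T^*-\lambda P-\sum_d\kappa_dc_d. \tag{17}$$
If $c_1=0$, we take $\kappa_1=0$ and assert (17) only for schedules with $a_1\equiv0$. In that case the schedules built below have this property, because $J_{j,1}$ is constant.

Write $\psi_d,a_d(\cdot),y_d(\cdot)$ for the objects of Lemma 4 when $B=[0,1]$ and every link has class $d$. Write $\psi^l,y^l$ when the class vector is $\mathbf d^l$, and let $J^l$ be the indices then delivered.

### 1. Averaging over the link classes

This step uses the fact that a BS does not know its class.

Let $W^l=(V_0,G,J^l)$. Choose small constants $0<\tau_1<\dots<\tau_L$, with $\tau_l$ regular for $\mathcal I_{W^l}$. Let $e_l$ be the supergradient at $\tau_l$. Lemma 1(b) gives $e_0\ge e_1\ge\dots\ge e_L$.

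Let $\sigma_{B,t}$ be the measure-preserving map that adds $t$ modulo one to every $\xi_j$ with $j\in B$. Call a profile $f$ *stable* if $\|f\circ\sigma_{B,t}-f\|\to0$ as the length $\eta$ of $B$ tends to zero, uniformly in $B$ and $t$. Stable profiles form an algebra closed under bounded limits in $\|\cdot\|$. Bounded Borel functions of stable profiles are therefore stable.

The profile $e_0$ does not depend on $\xi$. The map $\sigma_{B,t}$ changes only the indices delivered by $B$, whose normalized entropy is at most $c_D\eta$. It thus changes $\mathcal I_{W^l}$ uniformly by $O(\eta)$. By Lemma 1(a), $e_l$ is stable.

The same argument applies to $\Theta$ at the points of differentiability in Lemma 4. Passing to the limit shows that $y^l(e)$ and $y_d(e)$ are stable whenever $e$ is.

We claim that, for stable $e$,
$$\psi^l(e)=\sum_dp_{l,d}\psi_d(e),\qquad y^l(e)=\sum_dp_{l,d}y_d(e). \tag{18}$$
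Applying $\sigma_{B,t}$ to both the class vector and $e$ leaves $\psi_B$ unchanged. By stability and the Lipschitz bound, applying it to the class vector alone changes $\psi_B$ by $o(\eta)$.

Now average over $t$ in a fine uniform grid. For every value of $\xi$, each link of $B$ has class $d$ for a fraction of the grid that tends to $p_{l,d}$. Summing over a partition of $[0,1]$ gives the first identity. For the second, differentiate at $e-t$ in the direction of the difference of the two gradients, which is stable, and let $t\downarrow0$.

### 2. Effective parameters

Put $\mathcal I_m=\mathcal I_{(V_0,U_m)}$. Let $F_{l,m}$ be the value $F_1(\tau_l)$ for the class vector $\mathbf d^l$ and $U=U_m$. By Fano's inequality, $\bar H(U_l|W^l)=0$. Thus adding $U_{l-1}$ or $U_l$ to $W^l$ does not change $\mathcal I_{W^l}$. With Lemma 6, this gives
$$r_l=F_{l,l-1}-F_{l,l},\qquad F_{l,l}=\mathcal I_l^*(e_l)+\psi^l(e_l)+\tau_l\langle e_l\rangle. \tag{19}$$

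Set $S_0=0$ and $S_l=\tau_l+y^l(e_l)$. By (2), (18) and Lemma 4, $\inf(S_l-S_{l-1})>0$. We next show that, for $e\in\mathcal E$,
$$F_{l,m}\le\psi^l(e)+\tau_l\langle e\rangle+\sup_{S\ge S_m}[\mathcal I_m(S)-\langle Se\rangle]\quad\text{if }m\le l,\ e\le e_m, \tag{20}$$
$$F_{l,l}\le\psi^l(e)+\tau_l\langle e\rangle+\sup_{0\le S\le S_l}[\mathcal I_l(S)-\langle Se\rangle]\quad\text{if }e\ge e_l. \tag{21}$$

By (8) and the minimax theorem, the supremum in (20) equals
$$\min_{0\le e'\le e}\big[\mathcal I_m^*(e')-\langle S_m(e-e')\rangle\big].$$
Below $e_m$ we have $\tau_l+y^l\ge S_m$. Substituting the minimizer $e'$ in (14) and using (11) proves (20).

Similarly, since $\mathcal I_l^*$ is nonincreasing, the supremum in (21) equals
$$\min_{e\le e'\le e_0}\big[\mathcal I_l^*(e')+\langle S_l(e'-e)\rangle\big].$$
Above $e_l$ we have $\tau_l+y^l\le S_l$, which proves (21).

Take $m=l$ and $e=e_l$, and compare with (19). The function $u(S)=\mathcal I_l(S)-\langle Se_l\rangle$ approaches its global supremum both at points $S'\le S_l$ and at points $S''\ge S_l$. The property of increments gives
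$$u(S_l)+u(S'+S''-S_l)\ge u(S')+u(S'').$$
So $S_l$ maximizes $u$. In other words, $e_l$ is a supergradient of $\mathcal I_l$ at $S_l$. This also holds for $l=0$, by the MMSE bound.

Define $1/\rho_l=1/e_l-S_l/\beta$, with $\rho_l=0$ where $e_l=0$. Put $\mathbf a_0=0$ and $\mathbf a_l=(a_d(e_l))_d$. Lemmas 1(b) and 4 give
$$e_0=\rho_0\ge\dots\ge\rho_L\ge0,\qquad\mathbf a_0\le\dots\le\mathbf a_L,$$
and each $\mathbf a_l$ is nondecreasing in $d$. By (18), the pair $(e_l,S_l)$ solves (3) at $(\rho_l,\mathbf a_l)$, with $\tau_l$ added to the formula for $s$. We call this the *perturbed* equation.

Define
$$\delta_l=\mathcal I_l(S_l)-\beta\langle\ln(1+S_l\rho_l/\beta)\rangle,\qquad
\Lambda(\rho,e)=\sup_{s\ge0}\big[\beta\ln(1+s\rho/\beta)-se\big].$$
Then $\delta_0=0$, and $\delta_l\ge0$ by Lemma 1(c) with $S'=0$. Also $\mathcal I_l^*(e_l)=\delta_l+\langle\Lambda(\rho_l,e_l)\rangle$.

Put $\Xi(\rho,e)=\Lambda(\rho,e)-\Lambda(\rho_l,e_l)+\tau_l(e-e_l)$, and insert Lemma 1(c) into (20) and (21). For every stable $e$ with $e_l\le e\le e_{l-1}$, we obtain
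$$r_l\le\delta_{l-1}-\delta_l+\langle\Xi(\rho_{l-1},e)\rangle+\sum_dp_{l,d}[\psi_d(e)-\psi_d(e_l)], \tag{22}$$
$$0\le\langle\Xi(\rho_l,e)\rangle+\sum_dp_{l,d}[\psi_d(e)-\psi_d(e_l)]. \tag{23}$$

For the backhaul constraint, note that $\psi_d(e_0)\le c_d$ and $\psi_d\ge0$. Integrate (11) from $e_L$ down toward $-1$, using $a_d(\cdot)\ge a_{L,d}$ along the way. This gives
$$c_d\ge\sum_l[\psi_d(e_{l-1})-\psi_d(e_l)]+\Big\langle\ln\frac{1+a_{L,d}e_L}{1-a_{L,d}}\Big\rangle. \tag{24}$$
In particular, $\mathbf a_L<1$ almost everywhere.

### 3. Construction of a schedule

Fix $l$ and a point of $\Omega$, and write $p_d=p_{l,d}$. Let $\mathcal A$ be the set of vectors $\mathbf a$ with $\mathbf a_{l-1}\le\mathbf a\le\mathbf a_l$ and $a_1\le\dots\le a_D$. For $\mu\ge0$, call $\mathbf a$ *$\mu$-optimal* if it maximizes
$$\sum_d(\mu p_d-\kappa_d)\frac{a_d}{1+a_de} \tag{25}$$
over $\mathcal A$, simultaneously for all $e\ge0$.

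Such vectors exist. For each level $x\in[0,1)$, the set $\{d:a_d>x\}$ has the form $\{d\ge r(x)\}$. The constraints confine $r(x)$ to an interval whose endpoints are nondecreasing in $x$. The objective (25) equals
$$\int_0^1\frac{q_\mu(r(x))}{(1+xe)^2}\,dx,\qquad q_\mu(r)=\sum_{d\ge r}(\mu p_d-\kappa_d).$$
Choose $r(x)$ to be the smallest maximizer of $q_\mu$ in its interval. This choice is nondecreasing in $x$ and nonincreasing in $\mu$. It defines a $\mu$-optimal vector $\mathbf a(\mu)$ that is nondecreasing in $\mu$.

Let $0=\mu_0<\dots<\mu_m$ consist of $0$, $w_l$, and all positive crossing points of the lines $\mu\mapsto q_\mu(r)$. These numbers do not depend on the point of $\Omega$. Put $\mathbf a^k=\mathbf a(\mu_k)$ and $\mathbf a^{-1}=\mathbf a_{l-1}$.

Both $\mathbf a^{k-1}$ and $\mathbf a^k$ are $\mu_k$-optimal. For $k=0$, this uses $\kappa_d\ge0$. Every point of the path
$$\mathbf a^{k-1}\vee(\mathbf a^k\wedge x),\qquad0\le x\le1,$$
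is also $\mu_k$-optimal, because each of its level sets is a level set of one of the endpoints.

Phase $l$ consists of stages $k=0,\dots,m$.

- Stage $k$ follows the path above from $\mathbf a^{k-1}$ to $\mathbf a^k$.
- The stage with $\mu_k=w_l$ then lowers $\rho$ from $\rho_{l-1}$ to $\rho_l$.

The vector $\mathbf a^m$ agrees with $\mathbf a_l$ on all classes with $p_d>0$. We finish by raising the other classes to $\mathbf a_l$, which does not change $e$.

Along this schedule, let $e$ solve the perturbed equation and put $y_d=a_d/(1+a_de)$. At the start of the phase, $e$ jumps down from $e_{l-1}$. Integrals with respect to $|de|$ include this jump, taken at fixed $\mathbf a$, as part of stage $0$.

Let $(\rho^k,e^k)$ be the values at the end of stage $k$, and put $e^{-1}=e_{l-1}$. Then $e^{-1}\ge e^0\ge\dots\ge e^m=e_l$, and these profiles are stable.

### 4. Comparison

For each $k<m$, take (22) at $e^k$ if $\mu_k<w_l$, and (23) at $e^k$ otherwise. Multiply by $\mu_{k+1}-\mu_k$ and add. Summation by parts gives
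$$\begin{aligned}
w_lr_l-\sum_d\kappa_d[\psi_d(e_{l-1})-\psi_d(e_l)]\le{}& w_l(\delta_{l-1}-\delta_l)+\sum_{k<m}(\mu_{k+1}-\mu_k)\langle\Xi(\rho^k,e^k)\rangle\\
&+\sum_{k=0}^m\sum_d(\mu_kp_d-\kappa_d)[\psi_d(e^{k-1})-\psi_d(e^k)].
\end{aligned} \tag{26}$$
On the segment from $e^k$ to $e^{k-1}$, the vector $(a_d(\cdot))_d$ lies in $\mathcal A$, by Lemma 4. The schedule is $\mu_k$-optimal throughout stage $k$. By (11), the $k$th term of the last line is therefore at most
$$\Big\langle\sum_d(\mu_kp_d-\kappa_d)\int_{\text{stage }k}y_d\,|de|\Big\rangle. \tag{27}$$

After the initial jump, the perturbed equation gives
$$d\Lambda=\frac{\beta s}{\beta+s\rho}\,d\rho-s\,de,\qquad s=\tau_l+\sum_dp_dy_d .$$
Let $R_l$ be the rate integral in (4) for this phase. Integrating from the end of stage $k$ to the end of the phase gives
$$\Xi(\rho^k,e^k)+\sum_dp_d\int_{\text{stages}>k}y_d\,|de|=R_l\,1_{\{\mu_k<w_l\}} .$$
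Substitute this identity and (27) into (26). The terms containing $p_d$ cancel, leaving
$$w_lr_l-\sum_d\kappa_d[\psi_d(e_{l-1})-\psi_d(e_l)]\le w_l(\delta_{l-1}-\delta_l)+\Big\langle w_lR_l-\sum_d\kappa_d\int_{\text{phase }l}y_d\,|de|\Big\rangle. \tag{28}$$

Now sum (28) over $l$. Since $w_l$ is nonincreasing, $\delta_0=0$ and $\delta_l\ge0$, we have $\sum_lw_l(\delta_{l-1}-\delta_l)\le0$. Differentiating $\ln[(1+a_de)/(1-a_d)]$ along the whole schedule gives
$$\int y_d\,|de|+\ln\frac{1+a_{L,d}e_L}{1-a_{L,d}}=\int\frac{(1+e)\,da_d}{(1-a_d)(1+a_de)} .$$
Together with (24) and $\langle\rho_0\rangle\le P$, this yields
$$\sum_lw_lr_l-\lambda P-\sum_d\kappa_dc_d\le\Big\langle T(\mathfrak s)-\lambda P(\mathfrak s)-\sum_d\kappa_dC_d(\mathfrak s)\Big\rangle, \tag{29}$$
where $\mathfrak s$ is the schedule built at each point of $\Omega$, evaluated with the perturbed equation.

As $\tau_L\to0$, the perturbed solution tends to the solution of (3), uniformly over $\rho\le4M$ and $\mathbf a\in[0,1]^D$. The integrand of $C_d$ equals $e/(1+a_de)+1/(1-a_d)$, and only its first term depends on $e$. Removing the perturbation therefore changes the right side of (29) by a uniformly vanishing amount.

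By (17), $\sum_lw_lr_l\le T^*$. Substituting in (7) and letting $M\to\infty$ proves $\limsup T_N\le T^*$. ∎

## References

[1] R. Karasik, O. Simeone, and S. Shamai, "Robust uplink communications over fading channels with variable backhaul connectivity," arXiv:1301.6938, 2013.

[2] A. Sanderovich, S. Shamai, Y. Steinberg, and G. Kramer, "Communication via decentralized processing," *IEEE Trans. Inf. Theory*, 2008.

[3] I. Estella Aguerri, A. Zaidi, G. Caire, and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," arXiv:1710.09275.

[4] Y. Zhou, Y. Xu, W. Yu, and J. Chen, "On optimal fronthaul compression and decoding strategies for uplink cloud radio access networks," arXiv:1608.05768.

[5] S. Ganguly, S.-E. Hong, and Y.-H. Kim, "On the capacity regions of cloud radio access networks with limited orthogonal fronthaul," arXiv:1912.04483.

[6] O. Simeone, O. Somekh, E. Erkip, H. V. Poor, and S. Shamai, "Robust communication via decentralized processing with unreliable backhaul links," *IEEE Trans. Inf. Theory*, 2011.

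[7] S. Shamai and A. Steiner, "A broadcast approach for a single-user slowly fading MIMO channel," *IEEE Trans. Inf. Theory*, 2003.

[8] A. Steiner and S. Shamai, "Broadcast approach for the information bottleneck channel," arXiv:2004.14464.

[9] S.-H. Park, O. Simeone, and S. Shamai, "Robust baseband compression against congestion in packet-based fronthaul networks using multiple description coding," arXiv:1912.08520.

[10] G. Reeves and H. D. Pfister, "The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact," *IEEE Trans. Inf. Theory*, 2019.

[11] J. Barbier, F. Krzakala, N. Macris, L. Miolane, and L. Zdeborová, "Optimal errors and phase transitions in high-dimensional generalized linear models," arXiv:1708.03395.

[12] H.-B. Chen and J. Xia, "Free energy of multi-layer generalized linear models," arXiv:2108.12615.

[13] T. Dominguez and J.-C. Mourrat, *Statistical Mechanics of Mean-Field Disordered Systems: A Hamilton–Jacobi Approach*, arXiv:2311.08976.

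[14] Y. Steinberg and N. Merhav, "On successive refinement for the Wyner–Ziv problem," *IEEE Trans. Inf. Theory*, 2004.

[15] C. Tian and S. N. Diggavi, "Side-information scalable source coding," *IEEE Trans. Inf. Theory*, 2008.

[16] A. M. Tulino and S. Verdú, *Random Matrix Theory and Wireless Communications*, Now Publishers, 2004.

[17] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.

[18] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[19] M. Payaró and D. P. Palomar, "Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels," arXiv:0903.1945.

[20] D. Guo, Y. Wu, S. Shamai, and S. Verdú, "Estimation in Gaussian noise: Properties of the minimum mean-square error," *IEEE Trans. Inf. Theory*, 2011.

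[21] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," arXiv:1504.04419.
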